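\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Convergence of Poincar\'e's eigenfunction expansion in Lebesgue space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The eigenfunctions of the Neumann--Poincar\'e operator of a smooth boundary are orthogonal in the energy norm. We ask whether they form a basis of $L^2$, and find that the answer is geometric. For an open and dense set of surfaces in $\R^3$, they form a Riesz basis if and only if the surface is convex. On a non-convex surface whose asymptotic curves have Morse--Smale dynamics, and also on every round torus, they form a conditional basis: each square integrable charge is the sum of its expansion in the natural order, but not in every order. On a generic smooth curve in the plane the expansion diverges even in the natural order.
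\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain whose boundary $\Gamma$ is connected and of class $C^\infty$. Write $S$ and $K$ for the single and double layer operators on $\Gamma$, with $K1=1$. Plemelj's identity $SK^*=KS$ makes the Neumann--Poincar\'e operator $K^*$ self-adjoint in the energy norm, which is a norm on $H^{-1/2}(\Gamma)$. Its eigenfunctions, Poincar\'e's fundamental functions \cite{Poi}, come in biorthogonal pairs
$$K^*f_j=\lambda_jf_j,\qquad Kg_j=\lambda_jg_j,\qquad \langle f_j,g_k\rangle=\delta_{jk}.$$
When null vectors are included, every charge has an expansion
\begin{equation}\label{expansion}
f=\sum_j\langle f,g_j\rangle f_j,
\end{equation}
convergent in the energy norm \cite{KPS}.

Taking up ideas of Carleman \cite{Car} and Krein \cite{Kr}, Ando, Kang, Miyanishi and Putinar \cite{AKMP} moved this spectral analysis to $L^2(\Gamma)$. They factor $K^*=AS$ with $A$ bounded and self-adjoint. From this they deduce that $\sum\lambda_j\langle\cdot,g_j\rangle f_j$ converges to $K^*$ in operator norm, and that $K^*$ has a $C^1$ functional calculus. Both results rest on the damping factor $\lambda_j$, and the comparison with Hilbert--Schmidt theory leaves two basic questions. Does \eqref{expansion} itself converge in $L^2(\Gamma)$ for every $f\in L^2(\Gamma)$? Does it converge unconditionally, that is, is $K^*$ similar to a self-adjoint operator on $L^2(\Gamma)$? We show that all three possible behaviors occur, and that the geometry of $\Gamma$ decides between them.

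\emph{Unconditional convergence is a sign of convexity.} For an open and dense set of smooth surfaces in $\R^3$ we prove (Theorem \ref{dichotomy})
$$K^*\ \text{is similar to a self-adjoint operator on }L^2(\Gamma)\iff\Gamma\ \text{is convex}.$$
Consequently, similarity holds for all surfaces near a given $\Gamma$ exactly when $\Gamma$ has positive Gaussian curvature.

\emph{Convergence survives the loss of convexity.} Suppose that the asymptotic curves of $\Gamma\subset\R^3$ define a Morse--Smale flow. Arrange the eigenvalues by decreasing modulus. Then \eqref{expansion} converges in $L^2(\Gamma)$ for every $f\in L^2(\Gamma)$, and in fact
$$(f_j)\ \text{is a Schauder basis of }H^s(\Gamma),\qquad -\tfrac32<s<\tfrac12 .$$
If $\Gamma$ is not convex, this basis of $L^2(\Gamma)$ is conditional. The underlying Theorem \ref{conditional} holds in all dimensions $d\ge3$, under an open condition on the second fundamental form. Round tori and biconcave discs satisfy that condition, and so do their small perturbations.

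\emph{In the plane the expansion generically diverges.} For a residual set of smooth Jordan curves there is $f\in L^2(\Gamma)$ whose partial sums $\sum_{|\lambda_j|\ge\lambda}\langle f,g_j\rangle f_j$ are unbounded in $L^2(\Gamma)$ (Theorem \ref{plane}).

The mechanism for $d\ge3$ is the following. The operator $K^*$ is pseudo-differential of order $-1$, and its symbol is computed in \cite{MR}. On a surface of positive curvature it is elliptic, an eigenfunction with eigenvalue $\lambda$ oscillates at frequency about $1/|\lambda|$, and the Riesz basis property is a routine consequence. The finer studies of the Hamiltonian flow in \cite{ACL,JKM} belong to this elliptic setting. On a non-convex surface the symbol vanishes, and near its zero set the flow carries energy between distant frequencies. This destroys unconditional convergence. We show that the transfer is weak enough to leave the ordered partial sums bounded.

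Our tool is Mourre's positive commutator method \cite{Mou}, with escape functions of the kind introduced by Colin de Verdi\`ere and Saint-Raymond for operators of order zero \cite{CSR,CdV}; see also \cite{DZ}. There the spectrum is continuous. Here it is discrete, and the estimates concern its accumulation point. The escape functions come from Giroux's theory of convex surfaces in contact manifolds \cite{Gi}. In the plane we use polynomial lemniscates, whose relevance to the double layer potential was observed by Ebenfelt, Khavinson and Shapiro \cite{EKS}. Polynomial coverings and the linearization at the circle also appear in the recent work of Ammari and Colbrook \cite{AC}.

Two points are left open. We do not prove that the open class on which \eqref{expansion} is shown to converge is dense. Nor do we decide whether some exceptional non-convex surface has a Riesz basis of eigenfunctions.

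\bigskip

Section \ref{prelim} fixes the notation. Section \ref{abstract} treats general self-adjoint pseudo-differential operators of order $-1$ and contains all the estimates. Section \ref{NP} applies them to the Neumann--Poincar\'e operator and contains the geometric arguments.

\section{Preliminaries}\label{prelim}

\subsection{Layer potentials}

Let $d\ge3$. The operator $S$ is a positive, invertible, classical pseudo-differential operator ($\Psi$DO) of order $-1$. Put
$$D=S^{-1},\qquad C=S^{1/2}K^*S^{-1/2}.$$
Then $D$ is elliptic of order one, with principal symbol $r=2|\xi|$, and we take $\|u\|_s=\|D^su\|$ as the norm of $H^s=H^s(\Gamma)$. By Plemelj's identity $C$ is self-adjoint on $L^2$. It is a classical $\Psi$DO of order $-1$, with principal symbol
\begin{equation}\label{symbol}
\sigma(x,\xi)=\frac{|\xi|^2\tr\II_x-\II_x(\xi,\xi)}{2|\xi|^3},
\end{equation}
where the second fundamental form $\II$ is positive on spheres. See \cite{AKMP,MR,JKM}, where the normalizations differ by a constant factor. For $d=3$ this reads
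\begin{equation}\label{symbol3}
\sigma(x,\xi)=\frac{\II_x(v,v)}{2|\xi|},\qquad |v|=1,\quad \xi(v)=0 .
\end{equation}
If $(e_j)$ is an orthonormal basis of eigenvectors of $C$, then
\begin{equation}\label{conj}
f_j=D^{1/2}e_j,\qquad g_j=D^{-1/2}e_j,\qquad e^{itK^*}=D^{1/2}e^{itC}D^{-1/2}.
\end{equation}
Eigenvectors with $\lambda_j\ne0$ are smooth.

For $d=2$ we only need the formula
\begin{equation}\label{planarK}
Kf(x)=\frac1\pi\int_\Gamma f(y)\,d_y\arg(y-x).
\end{equation}

\subsection{Bases}

A basis always means a Schauder basis. An unconditional basis of a Hilbert space becomes a Riesz basis after normalization \cite[Chapter VI]{GK}. Since $K^*$ is compact with real spectrum, $L^2$ has an unconditional basis of eigenvectors of $K^*$ if and only if $K^*$ is similar to a self-adjoint operator. In that case
\begin{equation}\label{bounded}
\sup_{t\in\R}\|e^{itK^*}\|_{L^2\to L^2}<\infty .
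\end{equation}

Suppose that $\ker C$ is finite dimensional. We call an enumeration of $(e_j)$ \emph{natural} if the null vectors come first, and the eigenvalues of each sign appear in order of non-increasing modulus. The two signs may be interlaced at will.

\subsection{Hamiltonian flows}

Let $\alpha=\xi\cdot dx$ be the canonical form on $T^*\Gamma\setminus0$, and let $H_q=\partial_\xi q\cdot\partial_x-\partial_xq\cdot\partial_\xi$. The \emph{characteristic set} of $C$ is the cone $\Sigma=\{\sigma=0\}$.

\begin{definition}
An \emph{escape function} is a real function $G\in C^\infty(T^*\Gamma\setminus0)$, positively homogeneous of degree one, such that $H_\sigma G>0$ on $\Sigma$.
\end{definition}

By \eqref{symbol} and compactness of the cosphere bundle, the existence of an escape function is an open condition on $\Gamma$ in the $C^\infty$ topology. It holds trivially if $\Sigma$ is empty.

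We shall use the following classical variational formula.

\begin{lemma}\label{variation}
Let $q_t$ be a smooth family of real functions, homogeneous of degree one, and let $\tau\mapsto\gamma(t,\tau)$ be a smooth family of trajectories of $H_{q_t}$ lying in $\{q_t=0\}$. Then
\begin{equation}\label{melnikov}
\frac{\partial}{\partial\tau}\,\alpha(\partial_t\gamma)=(\partial_tq_t)(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
By Euler's identity $\alpha(\partial_\tau\gamma)=q_t(\gamma)=0$. Hence the left side equals $d\alpha(\partial_\tau\gamma,\partial_t\gamma)=-dq_t(\partial_t\gamma)$. Now differentiate $q_t(\gamma)=0$ with respect to $t$.
\end{proof}

\section{Self-adjoint operators of order minus one}\label{abstract}

In this section $\Gamma$ is any closed manifold, $D$ is a positive, invertible, elliptic classical $\Psi$DO of order one with principal symbol $r$, and $C$ is a self-adjoint classical $\Psi$DO of order $-1$ with principal symbol $\sigma$. We denote by $Q$ the orthogonal projection of $L^2$ onto $\ker C$, and by
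$$\Pi_0=\mathbf 1_{(0,2)}(D),\qquad \Pi_k=\mathbf 1_{[2^k,2^{k+1})}(D),\quad k\ge1,$$
the dyadic frequency projections. They have finite rank. Constants implied by $\lesssim$ are independent of $u,k,l,\lambda,w,t,R$.

\subsection{The elliptic case}

\begin{proposition}\label{elliptic}
If $\Sigma$ is empty, then $(e_j)$ is an unconditional basis of $H^s$ for every $s\in\R$.
\end{proposition}

\begin{proof}
The operator $Q$ is smoothing, so $C^2+Q$ is a positive, invertible, elliptic $\Psi$DO of order $-2$. Therefore $\|(C^2+Q)^{-s/2}u\|$ is an equivalent norm on $H^s$. In this norm the $e_j$ are orthogonal and complete.
\end{proof}

\subsection{Spectral analysis near zero}

The next estimate limits the part of an approximate eigenvector that can sit at a given frequency.

\begin{proposition}\label{threshold}
Assume that an escape function exists. Then $\ker C$ is a finite dimensional space of smooth functions. For all $u\in L^2$ orthogonal to $\ker C$, all $\lambda\in\R$ and all $k\ge0$,
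\begin{equation}\label{key}
\|\Pi_ku\|^2\lesssim4^k\,\mathcal E(u),\qquad \mathcal E(u)=\|(C-\lambda)u\|\,\|u\|+\|Cu\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a monotone symbol.} Let $G$ be an escape function. For $\varepsilon>0$ put $G_1=G$, $G_2=G+5\varepsilon r$ and $m_i=G_i/r$. We have $H_\sigma m_i=(H_\sigma G-m_1H_\sigma r)/r$. By homogeneity and compactness we can fix $\varepsilon,c>0$ and a conic neighborhood $W$ of $\Sigma$ so that
$$H_\sigma G_i\ge c/r\ \text{ on }W,\qquad H_\sigma m_i\ge0\ \text{ on }W\cap\{|m_i|\le2\varepsilon\}.$$
At every point at least one of $|m_1|,|m_2|$ is at least $2\varepsilon$.

Let $F$ be smooth, odd and non-decreasing, with $F=0$ on $[0,\varepsilon]$ and $F=1$ on $[2\varepsilon,\infty)$. Let $\psi$ be smooth and non-decreasing on $[0,\infty)$, zero near $0$, constant near $\infty$, with $\psi'>0$ on $[\varepsilon,4\max_i\sup|m_i|]$. For $R\ge1$ define
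$$a_R=\sum_{i=1}^2F(m_i)\,\psi(|G_i|/R).$$
These symbols form a bounded set in $S^0_{1,0}$. They are supported in $\{r\ge c_0R\}$, for some $c_0\in(0,1/2)$. Moreover
$$H_\sigma a_R=\sum_{i=1}^2\Big(F'(m_i)\,\psi(|G_i|/R)\,H_\sigma m_i+|F(m_i)|\,\psi'(|G_i|/R)\,\frac{H_\sigma G_i}{R}\Big).$$
On $W$ every term is non-negative, and $H_\sigma a_R\gtrsim R^{-2}$ on $W\cap\{R/2\le r\le4R\}$.

Take $\varphi\in C_c^\infty((1/2,4))$ equal to $1$ on $[1,2]$. Take a smooth $\chi$ with values in $[0,1]$, zero near $0$ and equal to $1$ on $[c_0,\infty)$. Outside $W$ we have $\sigma^2\gtrsim r^{-2}$. Hence there are constants $M,c_1>0$, independent of $R$, such that everywhere
\begin{equation}\label{positive}
H_\sigma a_R+M\sigma^2\chi(r/R)^2-c_1R^{-2}\varphi(r/R)^2\ge0 .
\end{equation}

\emph{Step 2: the commutator.} Let $A_R$ be a self-adjoint quantization of $a_R$, and put
$$T_R=i[C,A_R]+MC\chi(D/R)^2C-c_1R^{-2}\varphi(D/R)^2 .$$
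This is a bounded family of $\Psi$DOs of order $-2$, whose principal symbols are given by \eqref{positive}. Choose $\tilde\chi$ like $\chi$, but equal to $1$ near the support of $\chi$. By the symbolic calculus,
$$T_R-\tilde\chi(D/R)\,T_R\,\tilde\chi(D/R)=O(R^{-N}):H^{-2}\to H^2$$
for every $N$. The sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho} then gives
$$\langle T_Ru,u\rangle\gtrsim-\|\tilde\chi(D/R)u\|_{-3/2}^2-R^{-N}\|u\|_{-2}^2 .$$
Since $[C,A_R]=[C-\lambda,A_R]$ and the $A_R$ are uniformly bounded on $L^2$, we obtain for every $u\in L^2$
\begin{equation}\label{onestep}
R^{-2}\|\varphi(D/R)u\|^2\lesssim\mathcal E(u)+\|\tilde\chi(D/R)u\|_{-3/2}^2+R^{-N}\|u\|_{-2}^2 .
\end{equation}

Set $\mu_k(u)=\sup_{l\ge k}4^{-l}\|\Pi_lu\|^2$ for $k\ge0$, and $\mu_k=\mu_0$ for $k<0$. Then $\|u\|_{-2}^2\lesssim\mu_0(u)\le\|u\|^2$. Taking $R=2^l$, $l\ge k$, in \eqref{onestep}, we find a fixed integer $k_0$ with
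$$\mu_k(u)\lesssim\mathcal E(u)+2^{-k}\mu_{k-k_0}(u)+2^{-Nk}\mu_0(u).$$
Inserting this inequality into itself $N$ times gives
\begin{equation}\label{iterated}
\mu_k(u)\le C_N\big(\mathcal E(u)+2^{-Nk}\mu_0(u)\big),\qquad k,N\ge0 .
\end{equation}

\emph{Step 3: low frequencies.} If $Cu=0$, take $\lambda=0$, so that $\mathcal E(u)=0$. Then \eqref{iterated} gives $\|u\|_s\le C_s\|u\|$ for all $s$. Thus $\ker C$ consists of smooth functions, and it is finite dimensional by Rellich's theorem.

The estimate \eqref{key} says that $\mu_0(u)\lesssim\mathcal E(u)$. If it fails, there are $u_n\perp\ker C$ and real $\lambda^{(n)}$ with $\mu_0(u_n)=1$ and $\mathcal E(u_n)\to0$. A subsequence converges in $H^{-3}$ to a distribution $u$. By \eqref{iterated}, $4^{-k}\|\Pi_ku\|^2\le C_N2^{-Nk}$ for all $k$ and $N$, so $u$ is smooth. Again by \eqref{iterated}, for large $n$ the supremum defining $\mu_0(u_n)$ is attained in a fixed finite set of indices. Hence $u\ne0$. Finally $Cu=0$ because $\|Cu_n\|\to0$, and $u\perp\ker C$ because the null vectors are smooth. This is a contradiction.
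\end{proof}

\subsection{Functional calculus with smooth steps}

The next lemma needs no hypothesis on $\sigma$. Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$.

\begin{lemma}\label{step}
Let $N\ge1$. For $k\ge l+2$, $0<w\le4^{-l}$ and $\lambda\in\R$,
$$\Big\|\Pi_k\,\theta\Big(\frac{C-\lambda}{w}\Big)\Pi_l\Big\|\lesssim(4^kw)^{-N}.$$
\end{lemma}

\begin{proof}
The commutator $[D^{2N},C]$ has order $2N-2$, and
$$[D^{2N},e^{itC}]=i\int_0^te^{i(t-\tau)C}\,[D^{2N},C]\,e^{i\tau C}\,d\tau .$$
Induction on $N$ yields the two bounds
$$\|[D^{2N},e^{itC}]\Pi_l\|\lesssim|t|\,(4^l+|t|)^{N-1},\qquad \|D^{2N}e^{itC}\Pi_l\|\lesssim(4^l+|t|)^N .$$
Let $h(x)=\theta((x-\lambda)/w)$. Its derivative has the form $h'(x)=\int b(t)e^{itx}\,dt$, with $|b(t)|\lesssim(1+w|t|)^{-N-2}$. Therefore
$$h(C)=h(0)I+\int b(t)\,\frac{e^{itC}-I}{it}\,dt,$$
and
$$\|[D^{2N},h(C)]\Pi_l\|\lesssim\int\frac{(4^l+|t|)^{N-1}}{(1+w|t|)^{N+2}}\,dt\lesssim w^{-N}.$$
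For $X=\Pi_kh(C)\Pi_l$ we have $\|D^{2N}X-XD^{2N}\|\ge(4^{Nk}-4^{N(l+1)})\|X\|$. The lemma follows.
\end{proof}

\subsection{The basis property}

\begin{theorem}\label{basis}
Assume that an escape function exists. Then $(e_j)$, in any natural enumeration, is a basis of $H^s$ for every $s\in(-1,1)$.
\end{theorem}

\begin{proof}
Let $\lambda>0$ and let $P$ be an orthogonal projection with
$$\mathbf 1_{(\lambda,\infty)}(C)\le P\le\mathbf 1_{[\lambda,\infty)}(C).$$
It commutes with $C$. We claim that for every $\eta\in(0,1)$, uniformly in $\lambda$ and $P$,
\begin{equation}\label{offdiag}
\|\Pi_kP\,\Pi_l\|\lesssim2^{-(1-\eta)|k-l|}.
\end{equation}
Since $P$ is a self-adjoint contraction, we may assume $k\ge l+2$. Choose an integer $N\ge1/\eta$ and put
$$w=4^{-k+\eta(k-l)}.$$
Then $w\le4^{-l}\le1$, and
\begin{equation}\label{choice}
(4^kw)^{-N}\le4^{-(k-l)},\qquad 2^l\sqrt w=2^{-(1-\eta)(k-l)} .
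\end{equation}

Suppose first that $\lambda\ge\sqrt w$. The operator $C^{2N}$ maps $L^2$ to $H^{2N}$, so
$$\|\Pi_kP\|\le\lambda^{-2N}\|\Pi_kC^{2N}\|\lesssim(4^kw)^{-N}.$$

Suppose next that $\lambda<\sqrt w$. Write $P=\theta((C-\lambda)/w)+Z$. Lemma \ref{step} bounds the contribution of the first term by $(4^kw)^{-N}$. The remainder $Z$ is a contraction which commutes with $C$, and $Z=Z\,\mathbf 1_J(C)$ with $J=[\lambda-w,\lambda+w]$. If $u$ lies in the range of $\mathbf 1_J(C)$, then
$$\|(C-\lambda)u\|\le w\|u\|,\qquad\|Cu\|^2\le4w\|u\|^2 .$$
By Proposition \ref{threshold}, $\|\Pi_l\mathbf 1_J(C)(I-Q)\|\lesssim2^l\sqrt w$. Taking adjoints, we get
$$\|Z(I-Q)\Pi_l\|\lesssim2^l\sqrt w .$$
Finally $ZQ$ is a multiple of the smoothing operator $Q$ by a number of modulus at most one, so $\|\Pi_kZQ\|\lesssim2^{-k}$. In view of \eqref{choice}, the claim \eqref{offdiag} follows in both cases.

Given $|s|<1$, choose $\eta<1-|s|$. By \eqref{offdiag} and Schur's test, the projections $P$ are uniformly bounded on $H^s$. The same argument applies to $-C$, with the escape function $-G$. Each partial sum operator $P_n$ of a natural enumeration is a sum of at most three projections: one of the above type for $C$, one for $-C$, and one of finitely many smoothing projections into $\ker C$. Hence $\sup_n\|P_n\|_{H^s\to H^s}<\infty$ for all $|s|<1$.

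If $u$ is smooth, then $P_nu\to u$ in $L^2$, and $P_nu$ is bounded in $H^{s'}$ for every $s'<1$. By interpolation $P_nu\to u$ in $H^s$ for every $s<1$. Density of the smooth functions and the uniform bound complete the proof.
\end{proof}

\subsection{An obstruction to unconditional convergence}

\begin{proposition}\label{egorov}
If $\rho_0,\rho_1\in T^*\Gamma\setminus0$ lie on the same trajectory of $H_\sigma$, then
$$\sup_{t\in\R}\|e^{itC}\|^2_{H^{1/2}\to H^{1/2}}\ge\frac{r(\rho_1)}{r(\rho_0)} .$$
\end{proposition}

\begin{proof}
Let $\rho_1=\exp(TH_\sigma)\rho_0$. Choose $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$ such that $\chi(r)=1$ near the arc from $\rho_0$ to $\rho_1$. Then $C_h=h^{-1}\chi(hD)C\chi(hD)$ is a self-adjoint semiclassical $\Psi$DO, with compactly supported principal symbol $\chi(r)^2\sigma$.

Let $u_h$ be a normalized coherent state at $\rho_0$, and let $v_h(\tau)=e^{-i\tau C_h/h}u_h$. By Egorov's theorem \cite[Chapters 11 and 15]{Zw}, $v_h(\tau)$ is microlocalized at $\exp(\tau H_\sigma)\rho_0$ for $\tau$ between $0$ and $T$. Hence $(h^{-1}C-C_h)v_h(\tau)=O(h^\infty)$ in $L^2$. Duhamel's formula gives
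$$e^{-iTC/h^2}u_h=v_h(T)+O(h^\infty)\quad\text{in }L^2 .$$
As $h\to0$ we have $h\|u_h\|_{1/2}^2\to r(\rho_0)$, while
$$h\|e^{-iTC/h^2}u_h\|_{1/2}^2\ge\|\chi(hD)(hD)^{1/2}e^{-iTC/h^2}u_h\|^2\longrightarrow r(\rho_1).\qedhere$$
\end{proof}

We call a trajectory \emph{unbalanced} if $\sup r/\inf r=\infty$ along it. By \eqref{conj} and Proposition \ref{egorov}, a single unbalanced trajectory rules out \eqref{bounded}.

\section{Analysis of the Neumann--Poincar\'e operator}\label{NP}

\subsection{Conditional bases}

\begin{theorem}\label{conditional}
Let $d\ge3$, and assume that the symbol \eqref{symbol} has an escape function. Then the null spaces of $K$ and $K^*$ in $L^2(\Gamma)$ are finite dimensional and consist of smooth functions. In any natural enumeration, $(f_j)$ is a basis of $H^s(\Gamma)$ for $-\frac32<s<\frac12$, and $(g_j)$ is a basis of $H^s(\Gamma)$ for $-\frac12<s<\frac32$. In particular \eqref{expansion} converges in $L^2(\Gamma)$ for every $f\in L^2(\Gamma)$. These bases of $L^2(\Gamma)$ are unconditional if and only if $\Sigma$ is empty.
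\end{theorem}

\begin{proof}
The statements on bases follow from Theorem \ref{basis} and \eqref{conj}. If $f\in L^2$ is a null vector of $K^*$ or of $K$, then $D^{-1/2}f$, respectively $D^{1/2}f$, is a null vector of $C$ in $H^{-1/2}$. Its expansion in the basis $(e_j)$ of $H^{-1/2}$ involves only the finitely many smooth $e_j$ with $\lambda_j=0$. This proves the first assertion.

If $\Sigma$ is empty, Proposition \ref{elliptic} applies. Otherwise, follow a trajectory in $\Sigma$ of the vector field $r^2H_\sigma$, which is complete by homogeneity. Along it $dG/d\tau\ge cr$ with $c>0$, while $|G|\lesssim r$. If $r$ is bounded below for $\tau\ge0$, then $G\to\infty$ and so $r\to\infty$. In either case the trajectory is unbalanced. Hence \eqref{bounded} fails, for $K^*$ and for its adjoint $K$.
\end{proof}

For surfaces in $\R^3$ the hypothesis can be read off the asymptotic curves. By \eqref{symbol3}, the rays of $\Sigma$ correspond to the points of
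$$\Sigma_1=\{(x,v):\ v\in T_x\Gamma,\ |v|=1,\ \II_x(v,v)=0\}.$$
Assume that $0$ is a regular value of $\II_x(v,v)$. Then $\Sigma_1$ is a closed oriented surface in the contact manifold $S^*\Gamma$. The flow of $r^2H_\sigma$ descends to $\Sigma_1$, and its orbits form the characteristic foliation of $\Sigma_1$. They project to curves tangent to $v$, that is, to the asymptotic curves of $\Gamma$. We say that $\Gamma$ is \emph{Morse--Smale} if this flow is Morse--Smale; the empty flow is allowed. Structurally stable nets of asymptotic curves are studied in \cite{GGS}.

\begin{corollary}
If $\Gamma\subset\R^3$ is Morse--Smale, then the naturally ordered eigenfunctions of $K^*$ form a basis of $L^2(\Gamma)$. The basis is unconditional if and only if $\Gamma$ is convex.
\end{corollary}

\begin{proof}
Giroux \cite[Proposition II.2.6]{Gi} proved that a closed oriented surface with Morse--Smale characteristic foliation, in a contact three-manifold, has a transverse contact vector field. A contact vector field on $S^*\Gamma$ is induced by $H_G$, with $G$ homogeneous of degree one. Transversality to $\Sigma_1$ means that $H_\sigma G=-H_G\sigma\ne0$ on $\Sigma$. Changing the sign of $G$ near some components of $\Sigma$, we obtain an escape function. Since $0$ is a regular value, $\II_x(v,v)$ changes sign near every point of $\Sigma_1$. So $\Sigma$ is empty exactly when $\Gamma$ is convex.
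\end{proof}

\begin{example}[Surfaces of revolution]
Let $s$ be arc length on the meridian and $\varrho(s)$ the distance to the axis. Let $\kappa_p,\kappa_m$ be the principal curvatures along parallels and meridians. Assume that they do not vanish at the poles, and that their zeros are simple and distinct. A zero of $\kappa_p$ is a \emph{rim}, a circle along which the tangent plane is perpendicular to the axis. We claim that an escape function exists if every zone of negative curvature has a rim on its boundary.

Let $\xi,m$ be the variables dual to $s$ and to the angle of rotation. Then $\sigma$ is a positive multiple of $q=a\xi^2+bm^2$, where $a=\kappa_p$ and $b=\kappa_m/\varrho^2$. For $G=f(s)\xi$,
$$H_qG=(2af'-a'f)\xi^2-b'fm^2 .$$
It suffices to treat each zone $[s_0,s_1]$ separately. Changing the signs of $q$ and $s$ if needed, we assume that $a<0<b$ inside the zone and $a(s_0)=0$. On $\Sigma$, over the open zone,
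$$H_qG=2a\xi^2\sqrt{|a/b|}\;\phi',\qquad\phi=f\sqrt{|b/a|}.$$
Take $f=1$ near $s_0$. Near $s_1$ take $f=-1$ if $a(s_1)=0$, and $f=1$ if $b(s_1)=0$. Then $H_qG>0$ on $\Sigma$ over both end points. The function $\phi$ decreases from $+\infty$ near $s_0$, and it decreases to $-\infty$ or to $0$ near $s_1$. So $f$ can be completed to make $\phi'<0$ throughout, and $G$ is an escape function.

Every round torus satisfies these hypotheses, and so does a biconcave disc with one rim and one inflection circle on each face. On these surfaces, and on all surfaces close to them, the eigenfunctions form a conditional basis of $L^2$.
\end{example}

\subsection{Riesz bases and convexity}

\begin{theorem}\label{dichotomy}
In the space of smooth, closed, connected surfaces in $\R^3$, with the $C^\infty$ topology, there is an open and dense set $\mathcal U$ with the following property. For $\Gamma\in\mathcal U$, the operator $K^*$ is similar to a self-adjoint operator on $L^2(\Gamma)$ if and only if $\Gamma$ is convex.
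\end{theorem}

\begin{proof}
By a theorem of Bleecker and Wilson \cite{BW}, the surfaces whose Gauss map is stable form an open and dense set, and we consider only these. The Gauss map then has only folds and cusps. There are no planar points, and the Gaussian curvature $\mathcal K$ satisfies $d\mathcal K\ne0$ on the parabolic set $\{\mathcal K=0\}$. The asymptotic direction is tangent to the parabolic set at the cusps and transverse to it at the folds. A convex surface in this class has $\mathcal K>0$, and Proposition \ref{elliptic} gives the similarity. It remains to show that every non-convex surface in the class is a limit of surfaces on which an unbalanced trajectory exists and persists under perturbation.

On $\Sigma$ the trajectories of $H_\sigma$ are those of $H_q$, where $q=|\xi|\,\II(v,v)$. We compare nearby surfaces by writing them as normal graphs of functions $th$ over $\Gamma$. Their second fundamental forms $\II_t$ define Hamiltonians $q_t=|\xi|\,\II_t(v,v)$ on $T^*\Gamma\setminus0$, with lengths measured on $\Gamma$. For a suitable choice of the normal, at $t=0$,
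\begin{equation}\label{firstvar}
\partial_tq_t=|\xi|\,\big(\nabla^2h(v,v)+O(|h|)\big).
\end{equation}

\emph{Step 1: cusps.} Near a parabolic point write $\Gamma$ as the graph of $u(x_1,x_2)$ over its tangent plane, with $u_{11}=u_{12}=0\ne u_{22}$ at the origin. Up to a non-vanishing factor, $q$ equals $u_{22}\xi_1^2-2u_{12}\xi_1\xi_2+u_{11}\xi_2^2$. At the point $x=0$, $\xi=(0,1)$ of $\Sigma$, both $dq$ and $d\mathcal K$ are non-zero multiples of $u_{111}\,dx_1+u_{112}\,dx_2$. At a cusp $u_{111}=0$, so $dq$ is a non-zero multiple of $\alpha$. Then $H_q$ is radial and non-zero, and the ray through this point is an unbalanced trajectory. Cusps persist under perturbation, so this case is finished.

From now on there are no cusps. The same computation shows that the flow on $\Sigma_1$ has no fixed points. Let $\Sigma'$ be the quotient of $\Sigma_1$ by $v\mapsto-v$. It is a closed orientable surface with a non-singular foliation, hence a union of tori. The projection $\Sigma'\to\Gamma$ is two-to-one over $\{\mathcal K<0\}$ and has a fold over the parabolic set. There the leaves are tangent to the fibers and cross the fold curve transversally.

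The covector $\xi$ measures displacement transverse to the leaves. By Lemma \ref{variation}, applied to a constant family of Hamiltonians, its value on the displacement between neighboring leaves is conserved. So after one turn around a closed leaf, $|\xi|$ is divided by the modulus of the derivative of the holonomy. A \emph{hyperbolic} closed leaf, for which this modulus is not $1$, therefore gives an unbalanced trajectory. Hyperbolic closed leaves persist under perturbation. We create one in two steps.

\emph{Step 2: closing a leaf.} Since $\Gamma$ is not convex, it contains a closed parabolic curve. The lift $\mathcal P\subset\Sigma'$ of this curve is a closed transversal in one of the tori. Suppose that this torus has no closed leaf. By the theorems of Kneser and Denjoy \cite[Chapter I]{HH}, its foliation is orientable and all leaves are dense. The first return map $R_0$ of $\mathcal P$ is then an orientation preserving diffeomorphism with irrational rotation number.

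Let $y$ be a defining function of the parabolic curve, positive where $\mathcal K<0$. Fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$, $\psi\not\equiv0$, and put $h=\varepsilon^2\psi(y/\varepsilon)$ near the curve and $h=0$ elsewhere. By \eqref{firstvar},
$$\partial_tq_t=|\xi|\,\big(\psi''(y/\varepsilon)\,dy(v)^2+O(\varepsilon)\big),$$
and $\partial_tq_t$ is supported in $\varepsilon\le y\le2\varepsilon$. Along a trajectory which crosses $\mathcal P$ at time $\tau=0$ we have $y=\beta\tau^2+O(\tau^3)$ with $\beta>0$. Also $dy(v)\ne0$ at $\tau=0$, because there are no cusps.

Between two consecutive visits to $\mathcal P$, a trajectory passes over the support of $h$ twice, once on leaving and once on arriving. Each passage contributes $\sqrt\varepsilon\,(cI+O(\sqrt\varepsilon))$ to $\int\partial_tq_t\,d\tau$. Here $c$ is bounded below by a positive constant, uniformly over initial points with $|\xi|=1$, and
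$$I=\int_0^\infty\psi''(\tau^2)\,d\tau=\frac38\int_0^\infty\psi(y)\,y^{-5/2}\,dy>0 .$$
Fix $\varepsilon$ small. By \eqref{melnikov}, the perturbed return maps $R_t$ satisfy $\partial_tR_t|_{t=0}\ne0$ at every point of $\mathcal P$. So they depend strictly monotonically on small $t$. The rotation number is continuous, and it is strictly monotone at irrational values \cite[Section 11.1]{KH}. It is therefore rational for some arbitrarily small $t$, and the corresponding surface has a closed leaf.

\emph{Step 3: making the leaf hyperbolic.} Let $\ell\subset\Sigma'$ be a closed leaf which is not hyperbolic, and let $\gamma$ be its projection to $\Gamma$. Only finitely many points of $\ell$ lie over the parabolic set. The space curve $\gamma$ has non-zero curvature somewhere in $\{\mathcal K<0\}$. Otherwise its tangent line would be constant along $\ell$, and the circle $\ell$ would embed in that line. This curvature is geodesic curvature, since $\gamma$ is an asymptotic curve.

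In $\{\mathcal K<0\}$ two branches of $\gamma$ can only meet transversally. So there is a small disc in $\{\mathcal K<0\}$ which $\gamma$ crosses just once, along an arc of non-vanishing geodesic curvature. Let $y$ be the signed distance to the arc, so that $\nabla^2y(v,v)\ne0$ along it. Put $h=\chi y^2$, where $\chi\ge0$ is supported in the disc and is positive somewhere on the arc. The perturbed surfaces contain $\gamma$ and have the same tangent planes along it. Hence $\ell$ remains a closed leaf.

Let $R_t(s)$ be the holonomy of $\ell$, on a transversal which does not lie over the disc, with $s=0$ on $\ell$. On the unperturbed leaf starting at $s$ we have, over the disc, $y=c(\tau)s+O(s^2)$ with $c(\tau)\ne0$, and $dy(v)=O(s)$. Thus
$$\nabla^2h(v,v)=2\chi\,c(\tau)\,\nabla^2y(v,v)\,s+O(s^2),\qquad h=O(s^2).$$
The coefficient of $s$ has constant sign and is not identically zero. By \eqref{firstvar} and \eqref{melnikov}, $\partial_t\partial_sR_t(s)\ne0$ at $t=s=0$. So $\ell$ is hyperbolic for all small $t\ne0$.

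We take for $\mathcal U$ the set of surfaces with stable Gauss map which have positive curvature, or a cusp, or a hyperbolic closed leaf.
\end{proof}

\begin{corollary}
Let $\Gamma\subset\R^3$ be any smooth, closed, connected surface. The eigenfunctions of the Neumann--Poincar\'e operator form a Riesz basis of $L^2$, after normalization, on all surfaces in some neighborhood of $\Gamma$ if and only if $\Gamma$ has positive Gaussian curvature.
\end{corollary}

\begin{proof}
Positive curvature is an open condition, and Proposition \ref{elliptic} applies. If $\mathcal K\le0$ at a point, an arbitrarily small perturbation makes $\mathcal K<0$ there. That condition is open too, so every neighborhood of $\Gamma$ contains a non-convex member of $\mathcal U$.
\end{proof}

Whenever an unbalanced trajectory exists, the $C^1$ functional calculus of \cite{AKMP} has no bounded extension to continuous functions, since such an extension would imply \eqref{bounded}.

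\begin{remark}
It is stated in \cite[Section 5.3]{AKMP} that the principal symbol $r\sigma$ of the factor $A=K^*S^{-1}$ is invariant under the geodesic flow. This amounts to $H_\sigma r=0$, and would exclude unbalanced trajectories. In fact it holds only for spheres. Indeed, it means that $(\nabla_\xi\II)(\xi,\xi)=|\xi|^2\,\nabla_\xi\tr\II$ for all $\xi$. Take the Laplacian in $\xi$ and use the Codazzi equations. The result is $6\,\nabla\tr\II=(2d+2)\,\nabla\tr\II$. For $d\ge3$ the mean curvature is thus constant, and Alexandrov's theorem applies.
\end{remark}

\subsection{Divergence in the plane}

For a smooth Jordan curve $\Gamma$ and $\lambda>0$, let $P_\lambda$ be the Riesz projection of $K$ onto the eigenvalues of modulus at least $\lambda$. Then $P_\lambda^*f=\sum_{|\lambda_j|\ge\lambda}\langle f,g_j\rangle f_j$.

\begin{theorem}\label{plane}
For a residual set of smooth Jordan curves, in the $C^\infty$ topology,
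$$\sup_{\lambda>0}\|P_\lambda\|_{L^2\to L^2}=\infty .$$
On each such curve, $P^*_\lambda f$ is unbounded in $L^2(\Gamma)$ for a residual set of $f\in L^2(\Gamma)$.
\end{theorem}

\begin{proof}
Let $\mathcal O_M$ be the set of curves for which $\|P_a-P_b\|>M$ for some $0<a<b$ that are not moduli of eigenvalues. After parametrization, $K$ depends continuously on the curve in operator norm. Hence $\mathcal O_M$ is open. By the theorems of Baire and Banach--Steinhaus, it suffices to prove that $\mathcal O_M$ is dense.

\emph{Step 1: curves near the circle.} Let $N\ge7$, and let $\gamma_t$ be the image of the unit circle under $\Phi(z)=z+t(z^{-1}+z^{-N})$, with $t>0$ small. The function $\log\big((\Phi(z)-\Phi(\zeta))/(z-\zeta)\big)$ involves only negative powers of both variables, and it equals
$$-t\sum_{j,k\ge1}b_{jk}z^{-j}\zeta^{-k}+O(t^2).$$
Here $b_{jk}=1$ if $j=k=1$ or $j+k=N+1$, and $b_{jk}=0$ otherwise. Parametrize $\gamma_t$ by $z=e^{i\vartheta}$. By \eqref{planarK}, $K$ preserves the constants and the functions of mean zero in $\vartheta$. On the latter $K=t(V+O(t))$ in operator norm, where
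$$V\cos k\vartheta=k\sum_jb_{jk}\cos j\vartheta,\qquad V\sin k\vartheta=-k\sum_jb_{jk}\sin j\vartheta .$$
In particular
$$V\cos\vartheta=\cos\vartheta+\cos N\vartheta,\qquad V\cos N\vartheta=N\cos\vartheta .$$
On the span of these two functions the eigenvalues are $\nu_\pm=(1\pm\sqrt{4N+1})/2$. The corresponding sines give $-\nu_\pm$. All other eigenvalues of $V$ are zero or have modulus at least $\sqrt{2N-2}>\nu_+$.

The spectral projection of $V$ for $\{\nu_+,-\nu_+\}$ therefore sends $\cos N\vartheta$ to
$$\frac{(V-\nu_-)\cos N\vartheta}{\nu_+-\nu_-}=\frac{N\cos\vartheta-\nu_-\cos N\vartheta}{\sqrt{4N+1}},$$
and its norm is at least $\sqrt N/3$. For all sufficiently small $t$, it follows that $\gamma_t$ has a projection $P_a-P_b$ of norm at least $\sqrt N/4$.

\emph{Step 2: lemniscates.} Let $p$ be a polynomial such that $\Gamma_0=\{|p|=1\}$ is a Jordan curve on which $p'\ne0$. Then $\Gamma_t=p^{-1}(\gamma_t)$ is a smooth Jordan curve for small $t$, and $\Gamma_t\to\Gamma_0$. Factoring the polynomial $p-\omega$, we see that $\sum_{p(y)=\omega}\arg(y-x)$ and $\arg(\omega-p(x))$ differ by a constant. So \eqref{planarK} gives
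$$K_{\Gamma_t}(f\circ p)=(K_{\gamma_t}f)\circ p .$$
The map $f\mapsto f\circ p$ thus intertwines the spectral projections. It is bounded above and below in the $L^2$ norms, with constants depending only on $p$. Hence $\Gamma_t$ has a projection $P_a-P_b$ of norm at least $c(p)\sqrt N$. We may move $a$ and $b$ slightly to the left, off the moduli of the eigenvalues, without changing this projection. Choosing first $N$ large and then $t$ small, we find that $\Gamma_0$ lies in the closure of $\mathcal O_M$.

\emph{Step 3: density.} Analytic Jordan curves are dense. Let $\Psi$ be the exterior conformal map of such a curve. It is univalent near $\{|z|\ge\rho\}$ for some $\rho<1$. The Faber polynomials $p_n$ satisfy $p_n(\Psi(z))=z^n(1+O(\delta^n))$ for $|z|\ge\rho$, with some $\delta<1$. For large $n$ the maximum principle gives $|p_n|<1$ inside $\Psi(\{|z|=\rho\})$. So the lemniscates $\{|p_n|=1\}$ are curves of the kind used in Step 2, and they converge in $C^\infty$ to the given curve.
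\end{proof}

\end{document}
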